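\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fX}{\mathfrak X}
\newcommand{\GG}{\mathbb G}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}

\title[The motive of the stack of bundles via elementary modifications]{The motive of the moduli stack of vector bundles on a curve via elementary modifications}
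\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Hoskins and Pepin Lehalleur for the Voevodsky motive of the stack of vector bundles on a smooth projective curve. The proof also works with integral coefficients, once the exponential characteristic is inverted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a field $k$ and a smooth projective geometrically connected curve $C/k$ of genus $g$. For $n\geq 1$ and $d\in\ZZ$, the vector bundles on $C$ of rank $n$ and degree $d$ form a smooth algebraic stack $\Bun_{n,d}$. We work in Voevodsky's category $\DM(k,R)$, where $R$ is any commutative ring in which the exponential characteristic of $k$ is invertible. Put $R\{i\}:=R(i)[2i]$ and $Z(C,R\{i\}):=\bigoplus_{j\geq0}M(C^{(j)})\otimes R\{ij\}$. Our aim is a short proof of the following formula.

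\begin{thm}\label{thm main}
If $C$ has a $k$-rational point, there is an isomorphism in $\DM(k,R)$
\[ M(\Bun_{n,d})\simeq M(\Jac(C))\otimes M(B\GG_m)\otimes\bigotimes_{i=1}^{n-1}Z(C,R\{i\}). \]
\end{thm}

The case $R=\QQ$ is the main theorem of Hoskins and Pepin Lehalleur in \cite{HPL2}. They conjectured the statement for general $R$ in \cite[Conjecture 1.3]{HPL1}, and we know of no earlier proof of it.

\subsection{Overview of earlier work}

The formula is a motivic form of the computation of the cohomology of $\Bun_{n,d}$ by Atiyah and Bott \cite{AB}. Bifet, Ghione and Letizia \cite{BGL} approached that computation through the schemes of matrix divisors
\[ \Div(l):=\{E\subset\cO_C(lD)^{\oplus n} : E\text{ has rank $n$ and degree $d$}\}, \]
where $D>0$ is a fixed effective divisor. Behrend and Dhillon \cite{BD} used the same schemes to find the class of $\Bun_{n,d}$ in a completed Grothendieck ring of varieties. By \cite[Theorem 3.5]{HPL1}, the motive of $\Bun_{n,d}$ is the homotopy colimit of the motives $M(\Div(l))$, each of which had been computed by del Ba\~no \cite{dB} from a Bia{\l}ynicki-Birula decomposition.

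The difficulty lies in the maps $M(\Div(l))\to M(\Div(l+1))$, because $\Div(l)$ is not transverse to the strata of $\Div(l+1)$. In \cite{HPL2} these maps are determined by lifting them to Flag-Quot schemes. That proof uses a smallness theorem of Laumon, symmetric group actions constructed with the six operations on relative motives, a Chern class computation, and the decomposition of the motive of a Jacobian. Taking invariants forces the coefficients to be rational. The later papers \cite{HPL3,HPL4} adapt this method to coherent sheaves and to bundles with fixed determinant.

\subsection{Summary of the method}

We do not determine the transition maps. Instead we cut them into smaller steps and compute only the cone of each step. Take $D=x\in C(k)$, and pass from $\cO_C(lx)^{\oplus n}$ to $\cO_C((l+1)x)^{\oplus n}$ by raising the pole order in one summand at a time. Each step is an elementary modification
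\[ V'=L(-x)\oplus W\ \subset\ V=L\oplus W \]
with $L$ a line bundle. A subsheaf $E\subset V$ lies in $V'$ exactly when its image in $L$ lies in $L(-x)$. If we stratify the Quot scheme of $V$ by the degree of that image, the strata are vector bundles, and the condition $E\subset V'$ involves only their bases. One reads off that the complement of the smaller Quot scheme in the larger one has a pure motive with compact support (Proposition \ref{prop step}). So every step is split injective on motives, and $M(\Bun_{n,d})$ is the direct sum of the cones. This sum is the formula.

The stratification changes from one step to the next, because $L$ does. This is harmless, since the homotopy colimit of a sequence of split monomorphisms depends only on the first term and the isomorphism classes of the cones. The isomorphism we obtain depends on choices of splittings, and we make no claim about the finer conjecture on the transition maps in \cite[Conjecture 3.9]{HPL1}.

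The new idea is this refinement of the inductive system, with a stratification chosen separately for each step. The other ingredients are known, and are credited and proved where they occur: two splitting lemmas in \S\ref{sec pure}, the stratification in \S\ref{sec quot}, and the approximation by matrix divisors in \S\ref{sec approx}. No result of \cite{HPL2} is used. Theorem \ref{thm main} is proved in \S\ref{sec proof}. The supplement \S\ref{sec nopoint} gives a formula for curves without a rational point.

\subsection{Background on motives}

A variety is a separated $k$-scheme of finite type. We use the following general facts. The first three come from \cite{V1}, and from \cite{Kelly,CD} in positive characteristic.

\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} A variety $X$ has a motive $M(X)$ and a motive with compact support $M^c(X)$. Both turn products into tensor products, and they agree functorially on proper varieties. On smooth varieties, $M$ is functorial for finite correspondences. For a vector bundle $Y\to X$ of rank $r$ over a smooth variety, $M(Y)\to M(X)$ is an isomorphism and $M^c(Y)\simeq M^c(X)\{r\}$.
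\item\label{M2} A closed immersion $Y\subset X$ gives a distinguished triangle
\[ M^c(Y)\to M^c(X)\to M^c(X\setminus Y)\to M^c(Y)[1]. \]
\item\label{M3} If $X$ and $Y$ are smooth and projective, then $\Hom(M(X),M(Y)[1])=0$. Indeed, for $Y$ of pure dimension $e$, duality identifies this group with $H^{2e+1}(X\times Y,R(e))$, which vanishes by \cite[Theorem 19.3]{MVW}.
\item\label{M4} Let $U_l\subset Y_l$ be an inductive sequence of open immersions of smooth varieties. If the codimension of $Y_l\setminus U_l$ tends to infinity, then $\hocolim_l M(U_l)\to\hocolim_l M(Y_l)$ is an isomorphism \cite[Proposition 2.13]{HPL1}.
\end{enumerate}

For an inductive system of smooth varieties, the homotopy colimit of the motives is represented by the ordinary colimit of the associated sheaves with transfers \cite[Lemma 2.5]{HPL1}. With this model it is functorial in the system, it is unchanged on passing to a subsequence, and a double homotopy colimit can be taken in either order.

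We also recall how the motive of a smooth stack $\fX$ is defined in \cite[Definitions 2.15 and 2.17]{HPL1}. Choose increasing quasi-compact open substacks $\fX_l$ covering $\fX$, vector bundles $\cV_l\to\fX_l$ with injections $\cV_l\to\cV_{l+1}|_{\fX_l}$, and open substacks $U_l\subset\cV_l$. We call $(U_l)$ an \emph{approximation} of $\fX$ if each $U_l$ is a variety that maps into $U_{l+1}$, and the codimension of $\cV_l\setminus U_l$ tends to infinity. Then
\[ M(\fX):=\hocolim_l M(U_l), \]
which is independent of the approximation up to isomorphism. For a smooth variety $Y$, the sequence $(U_l\times Y)$ approximates $\fX\times Y$, so that
\begin{equation}\label{eq kunneth}
M(\fX\times Y)\simeq M(\fX)\otimes M(Y).
\end{equation}

\section{Pure motives and split filtrations}\label{sec pure}

\subsection{Filtrations with pure strata}

\begin{defn}
A motive is \emph{pure} if it is a direct summand of the motive of a smooth projective variety.
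\end{defn}

Pure motives are stable under finite direct sums, tensor products and twists $\{r\}$ with $r\geq0$. Their use to split triangles is standard; see for instance \cite[\S4]{HPL3}.

\begin{lemma}\label{lem split}
Let $\emptyset=X_{-1}\subset X_0\subset X_1\subset\cdots$ be a finite or infinite chain of closed immersions of varieties, and suppose that every $K_t:=M^c(X_t\setminus X_{t-1})$ is pure. Then $M^c(X_t)\simeq K_0\oplus\dots\oplus K_t$. If the chain is infinite, then $\hocolim_t M^c(X_t)\simeq\bigoplus_{t\geq0}K_t$.
\end{lemma}

\begin{proof}
By induction $M^c(X_{t-1})$ is pure, so the connecting map $K_t\to M^c(X_{t-1})[1]$ in \ref{M2} vanishes by \ref{M3}. Hence $M^c(X_t)\simeq M^c(X_{t-1})\oplus K_t$, with $M^c(X_{t-1})\to M^c(X_t)$ the inclusion of the first summand. The inductive system is therefore the direct sum over $t$ of the systems $0\to\dots\to0\to K_t=K_t=\cdots$, whose homotopy colimits are the $K_t$.
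\end{proof}

\subsection{Symmetric powers of the punctured curve}

From now until the end of \S\ref{sec proof} we fix $x\in C(k)$. We view $C^{(m)}$ as the smooth projective variety of effective divisors of degree $m$, empty if $m<0$, and we set
\[ P_m:=M^c\big(C^{(m)}\setminus(x+C^{(m-1)})\big). \]
The next lemma is the motivic form of the classical splitting of symmetric products \cite{Dold}; see \cite{Collino} for Chow groups and \cite[\S2]{V2} for finite correspondences.

\begin{lemma}\label{lem sym}
For all $m\geq0$, the motive $P_m$ is pure.
\end{lemma}

\begin{proof}
We have $P_0=R$, so let $m\geq1$, and let $\iota:C^{(m-1)}\to C^{(m)}$ be the addition of $x$. It suffices to find a finite correspondence $\rho$ with $\rho\circ\iota=\mathrm{id}$, as \ref{M2} then makes $P_m$ a summand of $M(C^{(m)})$.

Over an algebraically closed field, write a divisor $y_1+\dots+y_j$ as a monomial $[y_1]\cdots[y_j]$. Zero-cycles on $C^{(j)}$ then become homogeneous polynomials of degree $j$ in the variables $[y]$. For $0\leq j\leq m$, the incidence variety
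\[ \Gamma_j:=\{(A+B,A) : A\in C^{(j)},\ B\in C^{(m-j)}\}\subset C^{(m)}\times C^{(j)} \]
is finite and flat over $C^{(m)}$, and \'etale over the locus of $m$ distinct points. It is thus a finite correspondence, which sends a sum of distinct points $y_1+\dots+y_m$ to the elementary symmetric polynomial $e_j([y_1],\dots,[y_m])$. Put
\[ \rho:=\sum_{i=0}^{m-1}(-[x])^i\cdot\Gamma_{m-1-i}, \]
where multiplication by $[x]^i$ means composition with the morphism that adds $ix$.

A finite correspondence from $C^{(m-1)}$ is determined by its value at a geometric generic point $y_1+\dots+y_{m-1}$. Here $y_1,\dots,y_{m-1},x$ are distinct, so the value of $\rho\circ\iota$ is
\[ \sum_{i=0}^{m-1}(-[x])^i\,e_{m-1-i}([y_1],\dots,[y_{m-1}],[x]). \]
This is the coefficient of $s^{m-1}$ in the power series $(1+[x]s)^{-1}\cdot(1+[x]s)\prod_{a=1}^{m-1}(1+[y_a]s)$, namely $[y_1]\cdots[y_{m-1}]$. Hence $\rho\circ\iota=\mathrm{id}$.
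\end{proof}

\section{Motives of Quot schemes and elementary modifications}\label{sec quot}

\subsection{Definitions and a stratification}

\begin{defn}
For a vector bundle $V$ on $C$ and $N\in\ZZ$, let $Q^N(V)$ be the Quot scheme of subsheaves $E\subset V$ such that $V/E$ is a torsion sheaf of length $N$.
\end{defn}

This scheme is projective, and it is smooth because $\Ext^1(E,V/E)=0$ \cite[Proposition 2.2.8]{HL}. It is empty for $N<0$ and a point for $N=0$. For a line bundle $L$, the map $A\mapsto L(-A)$ identifies $C^{(N)}$ with $Q^N(L)$. If $V'\subset V$ has colength $c$, then $Q^{N-c}(V')$ is the closed subscheme of $Q^N(V)$ on which $E\subset V'$.

Let $V=L\oplus W$, where $L$ is a line bundle and $W$ may be zero. For a geometric point $E$ of $Q^N(V)$, the image of $E$ in $L$ is $L(-A_E)$ for an effective divisor $A_E$ of degree at most $N$. The stratification by this degree is the Bia{\l}ynicki-Birula decomposition for the $\GG_m$-action that scales $L$ (compare \cite{BGL,BFP}). It is easy to describe directly.

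\begin{lemma}\label{lem strata}
For $N\geq0$, there are closed subschemes $\emptyset=F_{-1}\subset F_0\subset\dots\subset F_N=Q^N(L\oplus W)$ such that
\[ F_j\setminus F_{j-1}\longrightarrow C^{(N-j)}\times Q^j(W),\qquad E\longmapsto(A_E,\,E\cap W) \]
is a vector bundle of rank $j$.
\end{lemma}

\begin{proof}
The cokernel of the map from the universal subsheaf to $L$ has finite support over $Q^N(V)$. Its direct image $\cG$ on $Q^N(V)$ is therefore coherent and commutes with base change, and its fibre at $E$ has dimension $\deg A_E$. Let $F_j$ be the locus $\deg A_E\geq N-j$, defined by the corresponding Fitting ideal of $\cG$. A morphism $S\to Q^N(V)$ factors through $F_j\setminus F_{j-1}$ exactly when $\cG_S$ is locally free of rank $N-j$.

For a subsheaf $E\subset V_S$ on $S\times C$, let $\bar E$ be its image in $L_S$ and let $E':=E\cap W_S$. We have an exact sequence
\[ 0\to W_S/E'\to V_S/E\to L_S/\bar E\to0. \]
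Now $E$ is an $S$-point of $F_j\setminus F_{j-1}$ if and only if the middle and right terms are $S$-flat, of lengths $N$ and $N-j$. Equivalently, the left and right terms are $S$-flat, of lengths $j$ and $N-j$; that is, $(\bar E,E')$ is an $S$-point of $Q^{N-j}(L)\times Q^j(W)$. In this case the sequence stays exact after any base change, so $E\mapsto(\bar E,E')$ is a morphism of schemes.

Given such a pair $(\bar E,E')$, the possible $E$ correspond bijectively to the homomorphisms $\phi:\bar E\to W_S/E'$, by taking $E/E'$ to be the graph of $\phi$. These homomorphisms are the sections of $\pr_{S*}(\bar E^\vee\otimes W_S/E')$. As $\bar E$ is a line bundle and $W_S/E'$ is $S$-flat of length $j$, this sheaf is locally free of rank $j$ and commutes with base change.
\end{proof}

\subsection{The cone of an elementary modification}

For $r,j\geq0$, define a pure motive
\[ Z_{r,j}:=\bigoplus_{m_1+\dots+m_r=j}\ \bigotimes_{i=1}^rM(C^{(m_i)})\{im_i\}. \]
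In particular $Z_{0,0}=R$, and $Z_{0,j}=0$ for $j>0$. Since tensor products distribute over direct sums,
\begin{equation}\label{eq zeta}
\bigoplus_{j\geq0}Z_{r,j}\simeq\bigotimes_{i=1}^rZ(C,R\{i\}).
\end{equation}
We first recover del Ba\~no's formula \cite{dB} for the motive of a Quot scheme.

\begin{cor}\label{cor quot}
If $W$ is a direct sum of $r$ line bundles, then $M(Q^j(W))\{j\}\simeq Z_{r,j}$.
\end{cor}

\begin{proof}
This is clear for $r=0$. For $r>0$, split off one line bundle. Lemmas \ref{lem strata} and \ref{lem split} and induction on $r$ give
\[ M(Q^j(W))\simeq\bigoplus_{m_1=0}^jM(C^{(m_1)})\otimes Z_{r-1,j-m_1}\simeq\bigoplus_{m_1+\dots+m_r=j}\ \bigotimes_{i=1}^rM(C^{(m_i)})\{(i-1)m_i\}. \]
Now twist by $j=m_1+\dots+m_r$.
\end{proof}

\begin{prop}\label{prop step}
Let $V=L\oplus W$ and $V'=L(-x)\oplus W$, where $L$ is a line bundle and $W$ is a direct sum of $n-1$ line bundles. Then for $N\geq0$,
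\[ M^c\big(Q^N(V)\setminus Q^{N-1}(V')\big)\simeq\bigoplus_{j=0}^NP_{N-j}\otimes Z_{n-1,j}, \]
and this motive is pure.
\end{prop}

\begin{proof}
We have $E\subset V'$ if and only if $A_E\geq x$. So the open subset $Q^N(V)\setminus Q^{N-1}(V')$ meets $F_j\setminus F_{j-1}$ in the restriction of the vector bundle of Lemma \ref{lem strata} to
\[ \big(C^{(N-j)}\setminus(x+C^{(N-j-1)})\big)\times Q^j(W). \]
By \ref{M1} and Corollary \ref{cor quot}, the motive with compact support of this intersection is $P_{N-j}\otimes Z_{n-1,j}$, which is pure by Lemma \ref{lem sym}. Apply Lemma \ref{lem split} to the chain $F_j\setminus Q^{N-1}(V')$.
\end{proof}

\section{The motive of the stack of vector bundles}

\subsection{The inductive system of matrix divisors}\label{sec approx}

For an effective divisor $D>0$, the scheme $\Div(l)=Q^{nl\deg D-d}(\cO_C(lD)^{\oplus n})$ represents families $E$ in $\Bun_{n,d}$ together with a fibrewise injective map $E\to\cO_C(lD)^{\oplus n}$. The following result is \cite[Theorem 3.5]{HPL1}, which is also the starting point of \cite{HPL2}. For completeness we prove it, by the usual double fibration argument \cite{EG}. No rational point is needed here.

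\begin{prop}\label{prop approx}
We have $M(\Bun_{n,d})\simeq\hocolim_l M(\Div(l))$.
\end{prop}

\begin{proof}
Write $\fB:=\Bun_{n,d}$. For $l\geq4g$, let $\fB_l\subset\fB$ be the quasi-compact open substack of bundles whose Harder--Narasimhan slopes are at most $l/2$, and put $b_l:=\lfloor l/2\rfloor-2g$. Let $E$ be a geometric point of $\fB_l$ and let $B\geq0$ be a divisor of degree at most $b_l$. The line bundle $\omega_C^{-1}(lD-B)$ has degree greater than $l/2$, so it has no non-zero map to $E$. By Serre duality,
\[ H^1(C,E^\vee(lD-B))=0. \]
The case $B=0$ shows that the spaces $\Hom(E,\cO_C(lD)^{\oplus n})$ form a vector bundle $\cV_l$ on $\fB_l$. Its open locus $U_l$ of injective maps is the preimage of $\fB_l$ in $\Div(l)$, and hence is a variety. The case where $B$ consists of $b_l$ distinct points shows that evaluation at these points is a linear surjection from $\Hom(E,\cO_C(lD)^{\oplus n})$ onto a product of $b_l$ spaces of $n\times n$ matrices. A non-injective map has determinant zero at each of the points. Thus $\cV_l\setminus U_l$ has codimension at least $b_l$ in every fibre, and $(U_l)$ is an approximation of $\fB$.

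Let $S\to\fB$ be any morphism from a smooth variety. For large $l$ it factors through $\fB_l$. Then $S\times_\fB U_l=S\times_\fB\Div(l)$ is open in the vector bundle $S\times_\fB\cV_l$ over $S$, with complement of codimension at least $b_l$. By \ref{M4} and \ref{M1}, the projections induce an isomorphism
\begin{equation}\label{eq fibre}
\hocolim_{l\gg0}M(S\times_\fB U_l)=\hocolim_{l\gg0}M(S\times_\fB\Div(l))\xrightarrow{\ \sim\ }M(S).
\end{equation}
The varieties $U_m\times_\fB\Div(l)$ are smooth, since $U_m\to\fB$ and $\Div(l)$ are smooth. Consider the projections
\[ \hocolim_mM(U_m)\longleftarrow\hocolim_{m,l}M(U_m\times_\fB\Div(l))\longrightarrow\hocolim_lM(\Div(l)). \]
The left one is an isomorphism by \eqref{eq fibre} for $S=U_m$, and the right one by \eqref{eq fibre} for $S=\Div(l)$.
\end{proof}

\subsection{Proof of the formula}\label{sec proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
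Take $D=x$. For an integer $t=nl+a$ with $0\leq a<n$, put
\begin{equation}\label{eq chain}
V_t:=\cO_C((l+1)D)^{\oplus a}\oplus\cO_C(lD)^{\oplus(n-a)}.
\end{equation}
Up to the order of the summands, each inclusion $V_{t-1}\subset V_t$ has the form $L(-x)\oplus W\subset L\oplus W$ of Proposition \ref{prop step}. The smooth projective varieties $X_N:=Q^N(V_{N+d})$ form a chain of closed immersions
\[ \emptyset=X_{-1}\subset X_0\subset X_1\subset\cdots, \]
which contains $\Div(l)=X_{nl-d}$, for large $l$, as a subsequence. Proposition \ref{prop approx} therefore gives $M(\Bun_{n,d})\simeq\hocolim_NM(X_N)$. By Proposition \ref{prop step}, Lemma \ref{lem split} and \eqref{eq zeta},
\[ M(\Bun_{n,d})\simeq\bigoplus_{N\geq0}\ \bigoplus_{j=0}^NP_{N-j}\otimes Z_{n-1,j}\simeq\Big(\bigoplus_{m\geq0}P_m\Big)\otimes\bigotimes_{i=1}^{n-1}Z(C,R\{i\}). \]
The case $(n,d)=(1,0)$ of this isomorphism identifies the first factor with $M(\Bun_{1,0})$. Rigidifying line bundles at $x$ gives $\Bun_{1,0}\simeq\Jac(C)\times B\GG_m$, so by \eqref{eq kunneth} this factor is $M(\Jac(C))\otimes M(B\GG_m)$.
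\end{proof}

\subsection{Curves without a rational point}\label{sec nopoint}

The introduction to the 2018 arXiv version of \cite{HPL2} also raises the problem of removing the rational point. Running our argument with a closed point gives the following.

\begin{thm}
With no assumption on $C(k)$, there is an isomorphism in $\DM(k,R)$
\[ M(\Bun_{n,d})\simeq M(\Bun_{1,d})\otimes\bigotimes_{i=1}^{n-1}Z(C,R\{i\}). \]
\end{thm}

\begin{proof}
As $C$ is smooth, it has a closed point $D$ with separable residue field. Over a separable closure, $D=x_1+\dots+x_\delta$ with the $x_a$ distinct. Redefine
\[ P_m:=M^c\big(C^{(m)}\setminus(D+C^{(m-\delta)})\big). \]
These motives are again pure. This is clear for $m<\delta$. For $m\geq\delta$, use the notation of Lemma \ref{lem sym} and expand $\prod_a(1+[x_a]s)^{-1}=\sum_ih_is^i$. Each $h_i$ is a Galois-invariant zero-cycle on $C^{(i)}$, and so is defined over $k$. The same power series identity shows that $\sum_{i=0}^{m-\delta}h_i\cdot\Gamma_{m-\delta-i}$ is a left inverse to the addition of $D$.

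Proposition \ref{prop step} now holds, with the same proof, for the complement of $Q^{N-\delta}(L(-D)\oplus W)$ in $Q^N(L\oplus W)$. Apply it to the chain $Q^{t\delta-d}(V_t)$, with $V_t$ as in \eqref{eq chain}. Exactly as in \S\ref{sec proof}, we obtain the first isomorphism in
\[ M(\Bun_{n,d})\simeq\bigoplus_{\substack{m,j\geq0\\ \delta\,\mid\,m+j+d}}P_m\otimes Z_{n-1,j}\simeq\bigoplus_{j\geq0}M(\Bun_{1,d+j})\otimes Z_{n-1,j}. \]
The second follows by applying the first in rank one and degree $d+j$. Finally, let $Y=\prod_{i=1}^{n-1}C^{(m_i)}$ with $\sum_im_i=j$. Twisting a line bundle by the sum of the divisors gives $\Bun_{1,d}\times Y\simeq\Bun_{1,d+j}\times Y$. By \eqref{eq kunneth}, we may therefore replace $\Bun_{1,d+j}$ by $\Bun_{1,d}$ in each summand, and \eqref{eq zeta} finishes the proof.
\end{proof}

\end{document}
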